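# Logarithmically many cuts capture logspace reasoning: a classification of cut rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perron proved that the quantified propositional system GL\* corresponds to the logspace theory VL. His translation uses polynomially many quantified cuts. We show that O(log n) cuts suffice, even in proofs of constant depth, and that such proofs need Ω(log n / log log n). We also extend the correspondence to cuts on any finite Boolean constraint language with equality and constants. Each such system corresponds to VL, VNL, V⊕L or VP. For the affine case we prove the Cayley–Hamilton theorem in V⊕L, answering a question of Cook and Fontes. Finally, we show that GL\* and GNL\* are p-equivalent to the branching-program systems eLDT and eLNDT of Buss, Das and Knop.

## 1. Background and results

### The systems

We use the tree-like quantified sequent calculus of [Per08], with atomic initial sequents and quantifier-free instantiations. End formulas have the form ∃z M(x,z), where M is quantifier-free and the tuple z may be empty. The free variables of the end formula are the *parameters*. No parameter is an eigenvariable, and no variable is an eigenvariable twice.

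Let K be a class of prenex existential formulas. In **G\*(K)**, every cut formula either is quantifier-free, or belongs to K and has only parameters as free variables. Cuts on formulas with quantifiers are *quantified cuts*.

Perron's systems are GL\* = G\*(ΣCNF(2)) and GNL\* = G\*(ΣKrom). Both classes consist of formulas ∃z Φ(x,z) with Φ a CNF, closed under substituting z-free quantifier-free formulas for x.

- In ΣCNF(2), two clauses that share a z-literal must contain complementary x-literals.
- In ΣKrom, each clause has at most two z-literals.

Let Γ be a finite set of Boolean relations containing equality, {0} and {1}. The class **Σ(Γ)** consists of the formulas

$$\exists z\ \bigwedge_i \big(\neg B_i(x)\vee R_i(z_{i,1},\dots,z_{i,r_i})\big),\qquad R_i\in\Gamma,$$

where the *guards* B_i are quantifier-free and z-free.

Say that Γ *defines* a relation if that relation is an existentially quantified conjunction of Γ-constraints. By Post's lattice and the known bases of its co-clones [ABISV09, CKZ08], Γ has exactly one of four **types**.

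- **L.** All relations are conjunctions of unit clauses, equalities and one further kind of constraint, fixed for Γ: disequalities, positive clauses, or negative clauses.
- **NL.** Γ defines implication. Either all relations are 2-CNFs, or all are conjunctions of unit clauses, implications and positive clauses, or the same holds with negative clauses.
- **⊕L.** Γ defines a⊕b=c, and all relations are affine.
- **P.** Γ defines (a∧b)→c or its dual.

We give ΣCNF(2) type L and ΣKrom type NL. For a type C, write VC for the corresponding two-sorted theory VL, VNL, V⊕L or VP [CN10, CF12].

### Previous results

Perron [Per08] proved that the Σ₁ᴮ theorems of VL translate into polynomial-size GL\* proofs, and that VL proves the Σ₁^q reflection principle for GL\*. His translation makes one quantified cut for each step of a polynomially long path. His thesis [Per09] gives the correspondence between GNL\* and VNL. The correspondence between G₁\* and polynomial-time reasoning is classical [Kra95, CN10].

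Buss, Das and Knop [BDK20] proposed eLDT and eLNDT as quantifier-free alternatives to Perron's systems. Das and Delkos [DD26] characterized them by games and formalized inductive counting in eLNDT. We know of no earlier proof that they are equivalent to GL\* and GNL\*.

Buss, Dhayal, Kabanets, Kolokolova and Mouli [BDKKM25] proved VL = VSL, which we use.

Cook and Fontes [CF12] left open whether V⊕L proves the Cayley–Hamilton theorem, or AB=I → BA=I. Tzameret and Cook [TC21] proved the determinant identities in the larger theory VNC². Ken and Kuroda [KK23] derived the correctness of Mulmuley's rank algorithm from multiplicativity of the determinant.

### New results

*Short* means constructible in polynomial time. The depth of a formula counts alternations of connectives. For a propositional translation, n is 2 plus the sum of the number values and string lengths.

**Theorem 1.** Let K be ΣCNF(2), ΣKrom or any Σ(Γ), and let C be its type.

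(a) Suppose VC proves ∃Z≤t φ, with φ ∈ Σ₀ᴮ. Then its translations have short G\*(K) proofs. If C ≠ P, these proofs have **O(log n) quantified cuts**. If C = L, all their formulas also have constant depth.

(b) VC proves the Σ₁^q reflection principle for G\*(K).

(c) G\*(K) p-simulates every proof system for prenex Σ₁^q formulas whose reflection principle is provable in VC. If C ≠ P, a proof of size S becomes one with O(log S) quantified cuts.

So systems of the same type are p-equivalent. In particular, every GL\* proof of size S can be rewritten in polynomial time to have O(log S) quantified cuts.

**Theorem 2.**

(a) There is a Σ₁ᴮ theorem of VL whose polynomial-size constant-depth GL\* proofs need Ω(log n / log log n) quantified cuts.

(b) If o(log n) cuts sufficed in Theorem 1(a), with no restriction on depth, then every language in C would have fan-in-two circuits of depth o(log² n). For C = P, a bound of O(log n) cuts would imply P ⊆ NC²/poly.

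Part (a) is unconditional and leaves a factor of log log n. Part (b) is conditional: improving our upper bound would improve the classical O(log² n) depth bound for logspace [Bor77].

**Theorem 3.** As refutation systems for CNFs, GL\* is p-equivalent to eLDT, and GNL\* is p-equivalent to eLNDT.

**Theorem 4.** V⊕L proves the Cayley–Hamilton theorem over F₂ and F₂[s]. It also defines a function that provably returns a solution to every solvable linear system over F₂.

By [CF12], it follows that V⊕L proves AB=I → BA=I for square matrices over F₂.

## 2. Programs

A **C-program** Q on variables x has nodes 0,…,m−1 with values y₀=0, y₁=1, y₂,…,y_{m−1}. Each node v≥2 has one instruction, with children u,w<v:

- a *test* y_v = (p ? y_u : y_w), meaning "if p then y_u else y_w", where p is a variable of x or a constant; or
- a *gate* y_v = y_u ∘ y_w, where ∘ is ∨ for NL, ⊕ for ⊕L, and NAND for P.

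L-programs have no gates. The *active* children of v are the selected child of a test, or both children of a gate. Let Tr_Q(x,y) be the CNF expressing all the equations of Q. Its solution y is the *trace*. We often name a node by its value.

A *local derivation* is a sequence of constant-size formulas, each a tautological consequence of a bounded number of hypotheses and earlier formulas. It converts with polynomial overhead into resolution, or into constant-depth Frege.

We identify Frege with the quantifier-free sequent calculus. Frege proofs can be made tree-like in polynomial time, preserving constant depth [Kra95].

For C ≠ P and a node a, let Q·a be a copy of Q in which node 1 is replaced by a. Tests, ∨ and ⊕ all commute with conjunction by a. Induction on v therefore gives a local derivation of

$$\text{node } v \text{ of } Q\cdot a \text{ has value } y_v\wedge a. \tag{1}$$

The next lemma is a local form of inductive counting [Imm88, Sze88].

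**Lemma 5.** Every NL-program Q extends to a polynomial-size NL-program Q̂ that has a node ȳ_v for each node v of Q, such that:

(i) ȳ_v ↔ ¬y_v has a short local derivation from the equations of Q̂;

(ii) there are formulas U(x,y), extending the tuple y, and a short Frege proof of Tr_Q(x,y) → Tr_Q̂(x,U).

*Proof.* For 2≤v<m and j<v, add a test node $y^v_j$ that equals 0 if j is an active child of v, and equals y_j otherwise. For j<m and 0≤c≤m, add threshold nodes satisfying

$$t_{0,0}=t_{j+1,0}=1,\qquad t_{0,c+1}=0,\qquad t_{j+1,c+1}=t_{j,c+1}\vee(y_j\wedge t_{j,c}).$$

Define $t^v_{j,c}$ for j≤v in the same way from the $y^v_j$. Each conjunction is implemented by (1), using a copy of Q together with the nodes $y^v_j$. Call the resulting program Q′.

Induction on j gives local derivations of $\neg t_{j,c}$ for c>j, and of

$$t_{j,c+1}\to t_{j,c},\qquad t^v_{j,c}\to t_{j,c},\qquad \neg y_v\to(t^v_{j,c}\leftrightarrow t_{j,c}),$$

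$$y_u\wedge\neg y^v_u\wedge t^v_{j,c}\to t_{j,c+1}\qquad(u<j\le v).$$

If y_v holds, then one of its at most two children u satisfies $y_u\wedge\neg y^v_u$. Hence

$$t^v_{v,c}\wedge\neg t_{v,c+1}\ \leftrightarrow\ \neg y_v\wedge t_{v,c}\wedge\neg t_{v,c+1}. \tag{2}$$

Now, for 2≤v<m and 0≤c≤m, add nodes

$$n_{2,c}=[c\ge1],\qquad o_{v,c}=o_{v,c-1}\vee(t^v_{v,c}\wedge n_{v,c}),\qquad n_{v+1,c}=n_{v,c-1}\vee o_{v,c}.$$

A node with index −1 means 0. Each conjunction uses a copy $Q'\cdot n_{v,c}$ of the fixed program Q′, so the size stays polynomial. From (2), the threshold recurrence and monotonicity in c, induction on v and then c gives

$$n_{v,c}\leftrightarrow\neg t_{v,c+1},\qquad o_{v,c}\leftrightarrow\neg y_v\wedge\neg t_{v,c+1}. \tag{3}$$

Take ȳ_v = o_{v,m} for v≥2, and ȳ₀=1, ȳ₁=0. This proves (i).

For (ii), use the defining tests for the $y^v_j$. For the threshold nodes use polynomial-size counting formulas, whose recurrences have short Frege proofs [Bus87]. For n and o use the right sides of (3), and for copied nodes use the conjunctions in (1). The derivation of (2) applies to these formulas. The identities used in the induction steps for (1) and (3) then verify the remaining equations. ∎

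The following lemma extends Perron's composition of branching programs to all four types.

**Lemma 6.** Let Q be a C-program on x with values y, and let Q′ be a C-program on (x,y). There is a polynomial-size C-program R on x alone, containing the nodes of both, such that the equations of Q and Q′ have a short local derivation from those of R.

*Proof.* Start with Q and append the instructions of Q′ in order. Only tests (y_v ? a : b) need to be replaced.

- For L, use a copy of Q with nodes 1 and 0 replaced by a and b. By induction, its node v has value (y_v ? a : b).
- For ⊕L, compute b ⊕ (y_v ∧ (a⊕b)), using (1).
- For NL, start with Q̂ instead of Q. Compute (y_v∧a) ∨ (ȳ_v∧b), using (1) and Lemma 5(i).
- For P, use a constant number of NAND gates.

Each replacement uses at most two copies of one fixed program. ∎

## 3. From an arithmetic proof to one program

We use two standard facts [CN10, §§V.6, VII.5].

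1. V⁰ has a universal conservative extension $\overline{V^0}$. In it, Σ₀ᴮ formulas are equivalent to open formulas, terms are polynomially bounded, and the bits of string terms have Σ₀ᴮ definitions.
2. The translations of Σ₁ᴮ theorems of V⁰ have short constant-depth proofs with no quantified cuts.

**Lemma 7.** Suppose VC proves ∃Z≤t φ(a,X,Z), with φ ∈ Σ₀ᴮ, and let ∃z M(x,z) be one of its translations. In time polynomial in n one can construct a C-program Q on x, formulas W(x,y), and a constant-depth Frege proof of

$$\mathrm{Tr}_Q(x,y)\to M(x,W(x,y)). \tag{4}$$

*Proof.* **An axiom for VC.** Given a string E, let u_v be the largest u<v with E(0,v,u), or 0 if there is none. Define w_v likewise from E(1,v,w). Let δ(r,E,Y) be the Σ₀ᴮ formula saying

$$|Y|=r+3,\quad \neg Y(0),\quad Y(1),\quad Y(v)\leftrightarrow Y(u_v)\circ Y(w_v)\ \text{ for } 2\le v<r+2.$$

For C=L, take ∘ to be projection to the first argument.

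Over V⁰, the sentence ∀r ∀E ∃Y δ axiomatizes VC. The usual axioms of VNL, V⊕L and VP assert the existence of tables for layered reachability, matrix powers modulo 2, and circuit values. Adding partial disjunctions, sums or conjunctions turns these tables into instances of δ.

For VL and a function f, δ gives a table with Y_{0,u,v}=[u=v] and Y_{j+1,u,v}=Y_{j,f(u),v}. By induction on j, each pair (j,u) has exactly one v with Y_{j,u,v}, and Y_{j,u,v} → Y_{j+1,u,f(v)}. This gives the required path.

Conversely, VC obtains Y by path following, reachability, matrix powering or circuit evaluation, respectively.

**Finitely many instances suffice.** Treat a, X and new symbols Y₁,Y₂,… as constants. Enumerate all pairs (r_i,G_i), where r_i is a polynomial term in a and |X|, and G_i is a closed string term of $\overline{V^0}$. Arrange that G_i mentions Y_j only for j<i.

Suppose that

$$\overline{V^0}+\{\delta(r_i,G_i,Y_i):i\ge1\}+\neg\exists Z{\le}t\,\varphi$$

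has a model. The substructure generated by the constants satisfies the same axioms, since they are equivalent to universal ones. In that substructure every number is bounded by a polynomial term in a and |X|, and every string is a closed term. Truncating a suitable Y_i therefore witnesses ∃Y δ(r,E,Y) for any r and E. So the substructure is a model of VC in which ∃Z≤t φ fails, a contradiction.

By compactness and conservativity, for some constant d,

$$V^0\vdash\ \bigwedge_{i\le d}\delta(r_i,\theta_i,Y_i)\to\exists Z{\le}t\,\varphi.$$

Here the bits of E are replaced by a Σ₀ᴮ formula θ_i(j,a,X,Y₁,…,Y_{i−1}).

**Translation.** Translate with |Y_i|=r_i+3. This gives a short constant-depth proof of H → ∃z M, with H quantifier-free and with no quantified cuts.

Take its Herbrand disjunction, as in [CM05]. That is, replace each quantified ancestor of ∃z M by the disjunction of all the instances M(x,B) that are its ancestors. Let W select the first tuple B that satisfies M. We obtain a short constant-depth Frege proof of H → M(x,W).

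The translations of θ_i have constant depth. They are evaluated by a constant number of L-programs, one per level, each testing inputs and values of earlier programs. A conjunction or disjunction is evaluated by a chain of tests. One further C-program computes the bits of Y_i: it selects Y_i(u_v) and Y_i(w_v) by chains of tests on the values of θ_i, and applies ∘.

Induction along these chains gives a short constant-depth proof of H from the equations of the programs. There are constantly many programs, so constantly many applications of Lemma 6 merge them into one program Q of polynomial size. ∎

## 4. Removing the program with few cuts

**Lemma 8.** Let K be a class from Theorem 1, of type C, and let Q be a C-program. There are a formula ∃z Φ_Q(x,z) in K, formulas U(x,y), and literals O_v(z), with short Frege proofs of

$$\mathrm{Tr}_Q(x,y)\to\Phi_Q(x,U(x,y)), \tag{5}$$

$$\mathrm{Tr}_Q(x,y),\ \Phi_Q(x,z)\ \to\ (O_v(z)\leftrightarrow y_v). \tag{6}$$

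For C=L these proofs have constant depth.

*Proof.* For Σ(Γ) we may use any fixed finite set of relations that Γ defines. Replace each such constraint by its definition, with fresh bound variables and the same guard. The fresh variables have constant-size witnessing formulas.

**Σ(Γ) of type L or ⊕L.** Use the equations of Q themselves. A test is a pair of guarded equalities. Then (5) is immediate, and (6) follows by induction on v.

**Type P.** Use variables z_{v,b}, meaning "node v has value b". Assert z_{0,0} and z_{1,1}. Add a guarded Horn implication for each row of each instruction's truth table, and add ¬z_{v,0}∨¬z_{v,1}.

The assignment z_{v,b}=[y_v=b] proves (5). In any solution, induction forces $z_{v,y_v}$, and hence z_{v,1}=y_v. In the dual case, negate all bound variables.

**Type NL, including ΣKrom.** For each node v of Q̂, take variables a_v and b_v. Assert a₁ and ¬b₁. Under the guard "u is an active child of v", assert

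$$a_u\to a_v,\qquad b_v\to b_u.$$

For each node v of Q, also assert $a_v\to b_{\bar v}$, where $\bar v$ is the node ȳ_v.

Extend y to a trace of Q̂ by Lemma 5(ii). Setting a_v=y_v and b_v=¬y_v proves (5). In any solution, induction gives y_v≤a_v and b_v≤¬y_v for all nodes of Q̂. Hence, for v in Q,

$$y_v\le a_v\le b_{\bar v}\le\neg\bar y_v=y_v.$$

This proves (6) with O_v=a_v.

**ΣCNF(2).** We use Euler tours, an idea from [CM87]. Give each test v an edge to each of its two children, labelled by the literal that makes the edge active. Parallel edges are allowed. A constant test is treated as a substitution instance of a variable test.

If r(u) edges enter u, introduce variables z_{u,0},…,z_{u,r(u)}. If the i-th edge into u comes from v and has label ℓ, add the clauses

$$\bar\ell\to(z_{u,i-1}\to z_{u,i}),\qquad \ell\to(z_{u,i-1}\to z_{v,0}),\qquad \ell\to(z_{v,r(v)}\to z_{u,i}).$$

Add also the unit clauses z_{1,0} and ¬z_{0,r(0)}.

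Each z-literal occurs at most twice. Two occurrences come either from the two states of one edge, or from the two edges leaving one node. In both cases their guards are complementary, so the formula is in ΣCNF(2). Setting z_{u,i}=y_u proves (5).

For (6), first show z_{u,0}≤…≤z_{u,r(u)} by downward induction on u. If the i-th edge into u is inactive, the i-th inequality is a clause. If it is active, then v>u and

$$z_{u,i-1}\le z_{v,0}\le\dots\le z_{v,r(v)}\le z_{u,i}. \tag{7}$$

Next show that all z_{v,j} equal y_v, by upward induction on v. For v=0,1, use the unit clauses. For v≥2, apply (7) to the active edge leaving v. Both ends equal y_u, which is y_v. These derivations are local. ∎

A fresh solution of Φ_Q can thus serve as a name for a trace that has already been constructed. The cut formula mentions only x, even if the construction used earlier eigenvariables. This allows repeated squaring under Perron's restriction on variables.

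**Lemma 9.** Let K have type C. From a Frege proof of (4), where Q is a C-program with m nodes, one can construct in polynomial time a G\*(K) proof of A = ∃z M. If C ≠ P, it has at most ⌈log₂ m⌉ quantified cuts. If C=L, constant depth is preserved.

*Proof.* Replace by 0 every variable of x that is not free in A. We construct programs Q₀,…,Q_k and formulas D₀,…,D_k,D, with short Frege proofs of

$$\to\mathrm{Tr}_{Q_0}(x,D_0(x)),$$

$$\mathrm{Tr}_{Q_j}(x,y)\to\mathrm{Tr}_{Q_{j+1}}(x,D_{j+1}(x,y)), \tag{8}$$

$$\mathrm{Tr}_{Q_k}(x,y)\to\mathrm{Tr}_Q(x,D(x,y)).$$

For C=P, take the initial segments of Q.

Otherwise work over the Boolean semiring for L and NL, and over F₂ for ⊕L. Every instruction is linear in y. Let N(x) be the m×m matrix that applies all instructions simultaneously and fixes coordinates 0 and 1. Its entries are literals or constants.

Let k=⌈log₂ m⌉. Let Q_j be the program whose nodes are the entries of the matrices

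$$Y_0=I,\qquad Y_{t+1}=NY_t\quad(0\le t<2^j).$$

This is a C-program of size O(m³), because entry (v,w) of Y_{t+1} is obtained by applying instruction v to column w of Y_t.

The trace of Q₀ is (I,N). Given a trace of Q_j, put T=2^j and define

$$Y_{T+t}=Y_tY_T\qquad(1\le t\le T).$$

The new equations follow from IY_T=Y_T and (NY_t)Y_T=N(Y_tY_T). These identities have short Frege proofs, by distributing and reordering sums. Over the Boolean semiring the proofs have constant depth.

Induction on v shows that (Y_t)_{v,1} is independent of t for t≥v. Since 2^k≥m, column 1 of $Y_{2^k}$ is a trace of Q. This establishes (8).

Now take disjoint tuples z¹,…,z^k of fresh variables. Put H₀=⊤ and $H_j=\mathrm{Tr}_{Q_j}(x,O(z^j))$, where O comes from Lemma 8 for Q_j. By (4), (8) and ∃-right, we have H_k → A.

Suppose H_{j+1} → A has been derived. By (8), (5) and (6), there are short proofs without quantified cuts of

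$$H_j\to\exists z\,\Phi_{Q_{j+1}}(x,z),\qquad H_j,\ \Phi_{Q_{j+1}}(x,z^{j+1})\to H_{j+1}.$$

Cut the second sequent against H_{j+1} → A, on the quantifier-free formula H_{j+1}. Apply ∃-left to z^{j+1}, which occurs in neither H_j nor A. One quantified cut with the first sequent then gives H_j → A. Its cut formula lies in K and has only parameters free.

After k steps we have A. Each step uses the previous derivation once and adds a piece of fixed polynomial size. So the proof is short and tree-like. ∎

Lemmas 7 and 9 prove **Theorem 1(a)**.

## 5. Linear algebra in V⊕L: proof of Theorem 4

We work in the universal conservative extension of V⊕L. It has symbols for the ⊕L functions, and induction for Σ₀ᴮ formulas in those symbols [CF12].

Polynomials over F₂ in a fixed number of indeterminates are coded by arrays of coefficients. Iterated sums and binary products of polynomial matrices are defined using parity. The ring laws follow by induction on the lengths of sums.

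The partial products of a sequence of polynomial matrices also exist. If the factors have degree at most d, the t-th partial product has degree at most td. Its coefficients satisfy a linear recurrence over F₂, so they form the trace of a ⊕L-program. By induction, substituting 0 or 1 for an indeterminate commutes with all these operations.

### Cayley–Hamilton

For an n×n matrix D, write its leading k×k block as

$$D_k=\begin{pmatrix}D_{k-1}&c\\ r&a\end{pmatrix}.$$

Berkowitz's recurrence [Ber84] defines the characteristic polynomials p_k(λ) of these blocks. Put p₀=1. If p_{k−1}=Σ_i γ_i λ^i, put

$$T=\sum_i\gamma_i\sum_{h+j=i-1}\lambda^hD_{k-1}^j,\qquad p_k=(\lambda-a)p_{k-1}-rTc.$$

The coefficient vector of p_k is that of p_{k−1} multiplied by a matrix with entries among 0, 1, −a and $-rD_{k-1}^jc$. So all the p_k are defined by iterated products, and p_k is monic of degree k. Up to reversing the order of indices, this is the definition used in [SC04, CF12].

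**Step 1: one column.** We show that

$$p_{k-1}(D_{k-1})=0\quad\Longrightarrow\quad p_k(D_k)e_k=0, \tag{9}$$

where e_k is the last unit vector. This step follows Soltys and Cook [SC04].

Telescoping gives

$$(\lambda I-D_{k-1})T=p_{k-1}(\lambda)I-p_{k-1}(D_{k-1}).$$

Under the hypothesis of (9), the column vector v=(Tc; p_{k−1}) therefore satisfies (λI−D_k)v=p_k e_k.

Write v=Σ_h λ^h v_h, with v_{−1}=0. The coefficient of λ^h in p_k e_k is v_{h−1}−D_k v_h. Multiply this by $D_k^h$ and sum over h. The sum telescopes to 0, which proves (9).

**Step 2: a perturbation that makes one column enough.** Let B be an n×n matrix over F₂[s]. Let J be the shift matrix, with Je₁=0 and Je_j=e_{j−1}. For a new indeterminate ε, put

$$D=J+\varepsilon(B-J).$$

We prove p_k(D_k)=0 by induction on k. Since D is fixed, this is induction on an open formula. The case k=0 is vacuous.

Assume the claim for k−1. The matrix p_k(D_k) commutes with the powers of D_k. So (9) gives

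$$p_k(D_k)\,V=0,\qquad\text{where } V=\big(D_k^{k-1}e_k\mid\dots\mid D_ke_k\mid e_k\big).$$

At ε=0 we have D_k=J_k, and hence V=I. Suppose p_k(D_k)≠0, and let ε^h Z be its lowest nonzero term in ε. Then the coefficient of ε^h in p_k(D_k)V is Z≠0, a contradiction.

Thus p_n(D)=0. Substituting ε=1 shows that B satisfies its characteristic polynomial p_B.

### Solving linear systems

We use Mulmuley's construction [Mul87]. Given Az=b over F₂, put

$$S=\begin{pmatrix}0&A\\A^{\mathsf T}&0\end{pmatrix},\qquad b'=\begin{pmatrix}b\\0\end{pmatrix},\qquad \Delta=\mathrm{diag}(1,s,s^2,\dots),\qquad B=\Delta S.$$

If Az=b is solvable, so is Su=b′. The second block of any solution u solves Az=b. So it suffices to solve Su=b′.

For a polynomial vector u, write $u^{(d)}$ for its coefficient of s^d.

**Claim.** If B²u=0, then Bu=0.

Put v=Su. Cancelling Δ in B²u=0 gives SΔv=0. Suppose v≠0. Let d be the largest degree of an entry of v, and let i be the largest index, counted from 0, with deg v_i=d. Since S is symmetric and has constant entries,

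$$(v^{(d)})^{\mathsf T}\Delta v=(u^{(d)})^{\mathsf T}S\Delta v=0.$$

The left side is the sum of s^j v_j over the j with deg v_j=d. Its coefficient of s^{i+d} is 1. This contradiction proves the claim.

Write p_B=λ^h q(λ), where q=q₀+λq₁(λ) and 0≠q₀∈F₂[s]. Let j be least such that s^j has coefficient 1 in q₀. The solver computes

$$w=q_1(B)\,\Delta b'$$

and returns $w^{(j)}$.

Suppose Su=b′ for some u. By Cayley–Hamilton, B^{h+1}q(B)u=0. The claim and downward induction on the exponent give Bq(B)u=0, that is, q(B)Δb′=0. In characteristic 2 this says q₀Δb′=ΔSw. Cancel Δ and take the coefficient of s^j to get $Sw^{(j)}=b'$. ∎

## 6. Reflection and simulation

Let π be a G\*(K) proof of ∃z M(x,z). Let its quantified cut formulas be ∃z M_c(x,z), for c=1,…,k. Fix an assignment to x.

Every quantified formula in π is prenex. It descends, through structural steps and ∃-rules, to a unique quantified cut or to the end formula. VL defines this map by following a path.

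Let σ=(σ₁,…,σ_k) assign values to the bound variables of the cuts. Following Perron, extend the assignment of x to an assignment α_σ of all free variables. An eigenvariable for the j-th quantifier of cut c receives the value σ_c(j). Any other non-parameter variable receives 0.

An *instance* of M_c is a quantifier-free auxiliary formula M_c(x,B) of an ∃-right inference that descends to cut c. Instances of M are defined likewise. Call σ **stable** if, for every c,

$$\text{some instance of } M_c \text{ is true under }\alpha_\sigma\quad\Longrightarrow\quad M_c(x,\sigma_c).$$

**Lemma 10** (in VL). If σ is stable, then some instance of M is true under α_σ. If the prefix z is empty, then M itself is true.

*Proof.* Suppose not. Label each formula occurrence in π with a truth value:

- a quantifier-free formula gets its value under α_σ;
- a quantified ancestor of cut c gets the value of M_c(x,σ_c);
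- a quantified ancestor of the end formula gets 0.

We show by induction that every sequent has a 0 on the left or a 1 on the right. This is clear for initial sequents and propositional rules. The two occurrences in a contraction or a cut have equal labels.

In ∃-left, the auxiliary and principal formulas have equal labels. When the auxiliary formula is quantifier-free, this follows from the definition of α_σ.

In ∃-right, the labels are equal unless the auxiliary formula is an instance. A true instance of M_c gives the principal formula label 1, by stability. By assumption, no instance of M is true.

So the end formula has label 1, a contradiction. The labels are logspace computable, so VL has the induction used. ∎

**Proof of Theorem 1(b).** For ΣCNF(2), this is Perron's reflection theorem [Per08]. In the other cases VC contains VL, so it suffices to find a stable σ in VC.

*Type P.* Start with σ=0 and repeat the following round.

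> (∗) For each c such that M_c(x,σ_c) is false but some instance M_c(x,B) is true under α_σ, replace σ_c by the value of B in the first such instance.

The formula M_c has no free eigenvariables. So once σ_c satisfies it, this remains true. If σ is not stable, a round increases the number of satisfied cuts. Hence σ is stable after k rounds, provably in VP. This argument works for any K.

In the remaining cases, evaluate the guards and keep only the constraints in force. We give a VC-definable function that provably solves these constraints whenever they have a solution. Applying it to every cut yields a stable σ.

*Type ⊕L.* Use Theorem 4.

*Type NL.* For each vertex u of a directed graph, VNL defines the least set R(u) that contains u and is closed under edges [CN10].

For unit clauses, implications and positive clauses, use the graph of the implications. Set z=0 exactly when R(z) contains a variable with a negative unit clause. This satisfies the implications and the negative units. It is pointwise above every solution, because the true variables of a solution form a closed set. So if a solution exists, it also satisfies the positive clauses. The case of negative clauses is dual.

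For a 2-CNF, use the implication graph on literals. Compare sets as binary numbers; this order extends inclusion. Make a literal ℓ true exactly when $R(\ell)<R(\bar\ell)$. If a solution exists, these two sets differ, because its true literals form a closed set. If ℓ→ℓ′ is an edge and ℓ is true, then

$$R(\ell')\le R(\ell)<R(\bar\ell)\le R(\bar\ell'),$$

so ℓ′ is true.

*Type L.* By VL = VSL [BDKKM25], VL defines the sets R(u) in undirected graphs. For equalities with positive or negative clauses, the graph in the first algorithm is undirected.

For equalities and disequalities, replace each unit clause ℓ by ℓ=t, with one new variable t. The graph in the second algorithm is then undirected. Run that algorithm, and complement its output if t is false. ∎

**Proof of Theorem 1(c).** We adapt the standard argument from reflection to simulation [Kra95].

Code a proof together with a transcript of its verification, and a formula together with its parse tree. The reflection principle then has the Σ₁ᴮ form

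$$\exists Z{\le}t\ \big(\mathrm{Prf}(\Pi,F)\to\mathrm{Ev}(F,X,Z)\big).$$

Here Ev says that Z assigns values to the bound variables and subformulas of the matrix of F, consistently with X and the connectives, and makes the matrix true.

Given a proof of ∃z M of size S, apply Lemma 7 to this principle. Substitute the actual bits of Π and F, so that tests on these bits become constant tests. The translation of Prf becomes a true closed formula, which Frege proves by evaluation.

By induction on the subformulas of M, the translation of Ev implies M(x,W′), where W′ lists the witnessing formulas for the bound variables. We now have a short Frege proof of a sequent of the form (4), for a program of size polynomial in S. Apply Lemma 9. ∎

## 7. Lower bounds: proof of Theorem 2

Take a proof of size S with k quantified cuts. By Lemma 10, we can compute a witness to its end formula by k rounds of (∗), followed by selecting the first true instance of M.

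Each output bit of a round is given by a formula of size polynomial in S, in the variables x and σ. If the formulas of the proof have constant depth, so do these formulas. In any case they can be balanced to fan-in-two depth O(log S). So a witness is computed by circuits of size polynomial in S that have:

- unbounded fan-in and depth O(k+1), if the proof has constant depth;
- fan-in two and depth O((k+1) log S), in general.

The matrix of the translation of ∃Z≤t φ is a disjunction over the possible lengths of Z. From a witness we recover Z in constant depth, by selecting a true disjunct.

For (a), use the VL theorem

$$\exists Z\le |X|+1\ \Big(\neg Z(0)\wedge\forall i<|X|\ \big(Z(i+1)\leftrightarrow Z(i)\oplus X(i)\big)\Big).$$

Its witness gives the parity of X. Polynomial-size unbounded-fan-in circuits for parity need depth Ω(log n / log log n) [Hås86]. Hence k=Ω(log n / log log n).

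For (b), the characteristic function of any language in C is Σ₁ᴮ-definable in VC. Apply the second depth bound to proofs of its totality. ∎

## 8. Branching-program systems: proof of Theorem 3

The lines of eLDT are sequents of decision-tree formulas. Extension variables may abbreviate formulas, but may not be tested. The system eLNDT also allows ∨ [BDK20]. A refutation of a CNF F derives the sequent with the clauses of F, written as decision trees, on the left and nothing on the right. A refutation in GL\* or GNL\* is a proof of ¬F. Let C be L or NL, as appropriate.

**From eLDT or eLNDT to Perron's system.** Give a node to every subformula and extension variable in the refutation. These nodes form a C-program Q. Replace each formula by its node. Every axiom and rule then has a short Frege simulation from Tr_Q. This gives a Frege proof of Tr_Q → ¬F, and Lemma 9 applies.

**The converse.** Start with a proof of ¬F in Perron's system. Theorem 1(b) and the proof of Theorem 1(c) give a C-program Q and a short Frege refutation ρ of F ∧ Tr_Q(x,y).

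We evaluate the formulas of ρ by an L-program Q′ on (x,y). For a formula A and nodes a,b, construct a node [A ? a : b] as follows. For atomic A, use a test. Otherwise put

$$[\neg A\,?\,a:b]=[A\,?\,b:a],$$

$$[A\wedge B\,?\,a:b]=[A\,?\,[B\,?\,a:b]:b],$$

$$[A\vee B\,?\,a:b]=[A\,?\,a:[B\,?\,a:b]].$$

This uses at most one new node per occurrence of an atom. Let Q′ contain q_A=[A ? 1 : 0] for every subformula A in ρ.

Induction on A gives local derivations that each constructed node [A ? a : b] has value (q_A ? a : b), and that the map A ↦ q_A commutes with the connectives.

Read each sequent of ρ as a clause in the q_A. Its inferences now have short resolution simulations. We obtain a resolution refutation of F ∧ Tr_Q ∧ Tr_{Q′}. The derivation in Lemma 6 is local, so we also obtain a resolution refutation of F ∧ Tr_R, for a single C-program R on x.

The instructions of R are legal extension axioms of eLDT or eLNDT, since they test no nodes. Read each clause as a sequent, with its negated variables on the left, and add the clauses of F to every antecedent. The initial clauses have short derivations, and resolution becomes cut. ∎
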